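\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\cA}{\mathscr{A}}\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cR}{\mathscr{R}}\newcommand{\cT}{\mathscr{T}}
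\newcommand{\cV}{\mathscr{V}}\newcommand{\cW}{\mathscr{W}}
\newcommand{\PP}{\mathbf{P}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ua}{\underline{a}}\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Numerical structure of biliaison classes]{The numerical structure of biliaison classes of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a projective variety $X$ with $H^1_*(\cO_X)=0$, we determine the Hilbert functions of all $(S_m^+)$ sheaves in a biliaison class and show that they form a distributive lattice. Every such sheaf descends to a minimal one by elementary biliaisons and a single reduction, with no deformation. Conversely, for smooth varieties of dimension at least three in characteristic zero, we show that the vanishing of $H^1_*(\cO_X)$ is necessary, both for the existence of minimal sheaves and for the Lazarsfeld--Rao property in codimension two.
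\end{abstract}

\maketitle

\section*{Introduction}

The Lazarsfeld--Rao property says that an even linkage class is built up from its minimal members by ascending moves. It was discovered for general space curves in \cite{LR}, and established in codimension two in \cite{MDP90,BBM,Nollet}. The original statement ends with a deformation. Strano \cite{Strano} removed this deformation for curves in $\PP^3$, and Hartshorne \cite{Hartshorne} removed it on every $(S_3)$ projective variety $X$ with $H^1_*(\cO_X)=0$.

Zhang \cite{Zhang} carried the theory over to sheaves satisfying a condition $(S_m^+)$. On a smooth variety these are the torsion-free, reflexive and locally free sheaves for $m=1$, $2$ and $\dim X$ respectively. An $m$-reduction of $\cE$ is an injection $\bigoplus\cO(-a_i)\to\cE$ with $(S_m^+)$ cokernel, and its shape is the sequence $(a_i)$. The main results of \cite{Zhang} are as follows.
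\begin{enumerate}[leftmargin=*]
\item The shapes of the $m$-reductions of a sheaf form a semilattice, and a lattice if $m=1$. The lattice property for vector bundles is left open.
\item If $X$ is Cohen--Macaulay and Gorenstein in codimension one, and $H^1_*(\cO_X)=0$, then every biliaison class of $(S_m^+)$ sheaves has a minimal member.
\item Under the same hypotheses, every member is obtained from a minimal one by elementary biliaisons, extensions and deformations. It is remarked that the deformations can be avoided when $m=1$.
\end{enumerate}

\medskip

We prove the following for every $m$, with no Gorenstein hypothesis.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item The shapes of $m$-reductions are characterized by one inequality in each degree. They always form a distributive lattice (Theorem~\ref{Lattice}).
\item If $H^1_*(\cO_X)=0$, the same inequalities describe all Hilbert functions in a biliaison class, and a recursion gives that of the minimal sheaves (Theorem~\ref{Classification}).
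\item If $H^1_*(\cO_X)=0$, every $(S_m^+)$ sheaf is brought to a minimal one by elementary biliaisons of height $-1$ followed by one $m$-reduction. No deformation is needed (Theorem~\ref{Structure}).
\item The hypothesis $H^1_*(\cO_X)=0$ is sharp. On a normal Cohen--Macaulay variety of dimension at least three in characteristic zero, minimal sheaves exist in every class \emph{if and only if} it holds (Theorem~\ref{Converse}).
\end{enumerate}
As applications, we prove the converse of Hartshorne's theorem on the same varieties (Corollary~\ref{Subschemes}), and we give a simple test for the minimality of a vector bundle (Corollary~\ref{Bundles}). On surfaces we obtain (d) only in special cases (Example~\ref{Surfaces}).

\medskip

The closest predecessors of (a) and (b) are due to Martin-Deschamps and Perrin \cite{MDP90,MDP98}. They described the reductions of a bundle on $\PP^3$ whose cokernel is the twisted ideal of a curve or a reflexive sheaf of rank two, and our function $q_\cE$ plays the role of their $q$-functions. For bundles on $\PP^n$ in the class of the zero sheaf, (b) is in \cite{ZhangBundles}. The descending step in (c) follows the pattern of \cite[Lemma 2.1]{BBM} and \cite[Proposition 2.8]{Hartshorne}.

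The new ingredient in (a)--(c) is Proposition~\ref{Extend}. Given an $m$-reduction by sections of degree less than $l$, the number of sections of degree $l$ that can be added to it depends only on its rank. It does not depend on the sections already chosen, or even on their degrees.

\section{Notations and assumptions}\label{Notations}

Let $k$ be an infinite field and $X$ an integral projective $k$-scheme of dimension $n$, polarized by a very ample line bundle $\cO(1)$. Enlarging $k$, we assume $H^0(\cO_X)=k$. We fix an integer $1\le m\le n$ and assume that $X$ satisfies Serre's condition $(S_{m+1})$, as any Cohen--Macaulay variety does. Sheaves are coherent, and $\cE|_x$ is the fiber of $\cE$ at $x$. A \emph{section of degree $l$} is a map $\cO(-l)\to\cE$.

We use the terminology of \cite{Zhang}. For a finite sequence $\ua$ of integers, taken up to order, put $\cO(\ua)=\bigoplus\cO(-a_i)$ and let $\Sigma(\ua,l)$ be the number of entries $\le l$. The summands with $a_i\le l$ and with $a_i>l$ form $\cO(\ua)_{\le l}$ and $\cO(\ua)_{>l}$.

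A sheaf $\cE$ satisfies $(S_j^+)$ if it is locally free at all points of codimension $\le j$ and $\depth\cE_x\ge\min(j,\dim\cO_x)$ for all $x$. For $j\ge1$ such a sheaf is torsion-free. We use two consequences of the depth lemma. First, an extension of an $(S_m^+)$ sheaf by a vector bundle is $(S_m^+)$. Second, if $0\le j\le m$ and a map from a vector bundle to an $(S_m^+)$ sheaf is injective on the fibers at all points of codimension $\le j$, then it is injective with $(S_j^+)$ cokernel. Thus a map $\phi:\cO(\ua)\to\cE$ to an $(S_m^+)$ sheaf is an $m$-reduction if and only if it is injective on fibers in codimension $\le m$. The \emph{rank} of $\phi$ is the length of $\ua$.

\medskip

By a \emph{linear section} we mean the intersection $Y$ of $X_{\bar k}$ with a linear space of codimension $n-m$. A closed subset has codimension $>m$ if and only if it misses some linear section, and then it misses the general one. So $\phi$ is an $m$-reduction if and only if, along some linear section, $\cE$ is locally free and $\phi$ is injective on fibers. Since $Y$ is proper, this is an open condition on $\phi$. Since $k$ is infinite, the existence of an $m$-reduction of a given shape, or of an extension of a given one by sections of given degrees, can be tested over $\bar k$.

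\section{Lattice structure}

In this section $\cE$ is an $(S_m^+)$ sheaf and $X^\circ$ is the open set where it is locally free. In the definition and the proofs below, points and sections are taken over $\bar k$.

For $x\in X^\circ$, let $V_l(x)\subseteq\cE|_x$ be the span of the values of all sections of degree $l$. It contains the values of all sections of lower degree. For a tuple $s=(s_1,\dots,s_p)$ of sections of degree $l$ and an integer $r\ge0$, consider the locally closed set
\[
Z_r(s)=\Bigl\{(x,[v])\in X^\circ\times\PP^{p-1}\ :\ \dim V_{l-1}(x)=r,\ \ \textstyle\sum v_is_i(x)\in V_{l-1}(x)\Bigr\}.
\]
Its part $Z_r(s)_Y$ over a general linear section $Y$ has a dimension independent of $Y$. We set $\dim\emptyset=-\infty$.

\begin{definition}
With $Y$ general, put $\delta_l(s)=\min_r\bigl(r-1-\dim Z_r(s)_Y\bigr)$. Let $h_l(p)$ be the maximum of $\delta_l(s)$ over all $p$-tuples $s$, with $h_l(0)=\infty$. For $N\in\ZZ$ define
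\[
f_l(N)=f_l^{\cE}(N)=N+\max\{p\ge0: h_l(p)\ge N\}.
\]
\end{definition}

The function $f_l$ involves only the sections of $\cE$ of degrees $l-1$ and $l$.

\begin{lemma}\label{Properties}
\begin{enumerate}[leftmargin=*]
\item The function $f_l:\ZZ\to\ZZ$ is non-decreasing. For $p\ge0$, we have $N+p\le f_l(N)$ if and only if $h_l(p)\ge N$.
\item If $H^0(\cE(l))=0$, in particular if $l\ll0$, then $f_l(N)=\max(N,-m)$.
\item $f_l^{\cE\oplus\cO(\ub)}\bigl(N+\Sigma(\ub,l-1)\bigr)=f_l^{\cE}(N)+\Sigma(\ub,l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A general hyperplane of $\PP^{p-1}$ lowers the dimension of each nonempty $Z_r(s)_Y$. By constructibility, the general choices of the hyperplane and of $Y$ can be made in either order. Restricting $s$ to the hyperplane gives $h_l(p-1)\ge h_l(p)+1$ for $p\ge 2$, and this also holds for $p=1$. If $p>\rank\cE$, the fibers of $\bigcup_r Z_r(s)\to X^\circ$ have dimension at least $p-1-\rank\cE$, so $h_l(p)\le2\rank\cE-p$. Hence $f_l(N)$ is finite and the stated equivalence holds. If $p=f_l(N)-N$ is positive, then $h_l(p-1)\ge N+1$, so $f_l(N+1)\ge N+p$. If $p=0$, then $f_l(N+1)\ge N+1>f_l(N)$.

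(2) Here $Z_0(s)_Y=Y\times\PP^{p-1}$, so $h_l(p)=-m-p$ for $p\ge1$.

(3) Put $\alpha=\Sigma(\ub,l-1)$ and $\beta=\Sigma(\ub,l)-\alpha$, and use primes for $\cE\oplus\cO(\ub)$. Then $V'_{l-1}(x)=V_{l-1}(x)\oplus\cO(\ub)_{\le l-1}|_x$. A $p$-tuple $s'$ consists of a $p$-tuple $s$ of sections of $\cE$, components in $\cO(\ub)_{\le l-1}$, and a constant $\beta\times p$ matrix $\mu$. We have $Z_{r+\alpha}(s')=Z_r(s|_{\ker\mu})$. Since $h_l$ is non-increasing, $h'_l(p)=\alpha+h_l(\max(p-\beta,0))$. The formula follows.
\end{proof}

Define $q=q_\cE:\ZZ\to\ZZ$ by
\[
q(l)=0\quad\text{for } l\ll0,\qquad q(l)=f_l(q(l-1))\quad\text{for all } l.
\]
This is consistent by Lemma~\ref{Properties}(2).

\begin{maintheorem}[Lattice theorem]\label{Lattice}
A sequence $\ua$ is the shape of an $m$-reduction of $\cE$ if and only if
\[
\Sigma(\ua,l)\le f_l\bigl(\Sigma(\ua,l-1)\bigr)\quad\text{for all } l\in\ZZ.
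\]
The functions $\Sigma(\ua,-)$ of these shapes are closed under pointwise minimum and maximum. They form a distributive lattice whose largest element is $q_\cE$.
\end{maintheorem}

The theorem will follow from Proposition~\ref{Extend}, for which we need a standard fact.

\begin{lemma}\label{Zero}
Let $\cW$ be a vector bundle of rank $e$ on a projective variety $\Gamma$ of dimension $e$. If a section $\sigma'$ of $\cW$ has an isolated zero $y$, then every section $\sigma$ has a zero.
\end{lemma}
\begin{proof}
By Krull's theorem, each component of the zero locus of $t_0\sigma'+t_1\sigma$ in $\Gamma\times\PP^1$ has positive dimension. A component through $(y,[1:0])$ cannot lie in the fiber over $[1:0]$, so it maps onto $\PP^1$.
\end{proof}

\begin{proposition}\label{Extend}
Let $\phi:\cO(\ua)\to\cE$ be an $m$-reduction of rank $N$ with all $a_i<l$. Then $\phi$ extends to an $m$-reduction $\cO(\ua)\oplus\cO(-l)^p\to\cE$ if and only if $N+p\le f_l(N)$.
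\end{proposition}
\begin{proof}
We may assume $p\ge1$. By Lemma~\ref{Properties}(1), the inequality means that there is a $p$-tuple $s$ such that, for general $Y$,
\begin{equation}\label{Dimension}
\dim Z_r(s)_Y<r-N\quad\text{for all } r.
\end{equation}
For general $Y$, the image $A(x)$ of $\phi$ at each $x\in Y$ is an $N$-dimensional subspace of $V_{l-1}(x)$.

\textbf{Sufficiency.} Let $s$ satisfy \eqref{Dimension}. Let $U$ be the space of $p$-tuples of elements in the image of $H^0(\cO(1))\otimes H^0(\cE(l-1))\to H^0(\cE(l))$. We show that $(\phi,s+u)$ is injective on the fibers over $Y$ for general $u\in U$. If it is not, then
\[
\textstyle\sum v_i(s_i+u_i)(x)\in A(x)\quad\text{for some }(x,[v])\in Y\times\PP^{p-1}.
\]
This forces $(x,[v])$ to lie in some $Z_r(s)_Y$. For such a point, the map $u\mapsto\sum v_iu_i(x)$ is onto $V_{l-1}(x)$, so the displayed condition has codimension $r-N$ in $U$. By \eqref{Dimension}, these conditions sweep out a subset of positive codimension in $U$.

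\textbf{Necessity.} Let $(\phi,s)$ be an $m$-reduction and let $Y$ be general. Suppose \eqref{Dimension} fails for some $r$. Then $e=r-N\ge0$, and $Z_r(s)_Y$ contains an irreducible locally closed subvariety $\Gamma^\circ$ of dimension $e$. The subspaces $V_{l-1}(x)$ lift $\Gamma^\circ$ to the Grassmann bundle of $r$-planes in $\cE$ over $Y\times\PP^{p-1}$. Let $\Gamma$ be the closure of this lift. It is a projective variety containing $\Gamma^\circ$ as an open subset.

Let $\cV\subseteq\cE_\Gamma$ be the tautological subbundle. It contains the images of $\phi$, of all sections of $\cE$ of degree $l-1$, and of the map $\cO(-l,-1)\to\cE_\Gamma$ defined by $s$, because it does so over $\Gamma^\circ$. Therefore $\cW=\cV/\cO(\ua)_\Gamma$ is a bundle of rank $e$, and $s$ induces a section $\sigma$ of $\cW(l,1)$. This section vanishes nowhere, since $(\phi,s)$ is injective on the fibers over $Y$.

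Fix a point $y\in\Gamma^\circ$. The sections of $\cE$ of degree $l-1$ provide sections $w_1,\dots,w_e$ of $\cW(l-1,0)$ that form a basis at $y$. As $\cO(1,1)$ is very ample on $Y\times\PP^{p-1}$, it has sections $\lambda_1,\dots,\lambda_e$ with an isolated common zero at $y$ on $\Gamma^\circ$. The section $\sum\lambda_iw_i$ of $\cW(l,1)$ then has an isolated zero, contradicting Lemma~\ref{Zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lattice}]
The restriction of an $m$-reduction to $\cO(\ua)_{\le l}$ is an $m$-reduction. The characterization therefore follows from Proposition~\ref{Extend}, applied one degree at a time. The inequalities are preserved by minimum and maximum because $f_l$ is non-decreasing. For the same reason they imply $\Sigma(\ua,l)\le q(l)$, by induction on $l$. Finally, Proposition~\ref{Extend} constructs an $m$-reduction whose $\Sigma$ function agrees with $q$ up to any given degree. So the non-decreasing function $q$ is bounded by $\rank\cE$, and it is the $\Sigma$ function of a shape.
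\end{proof}

\begin{example}
If a bundle has subbundles $\cO(-1)\oplus\cO(-3)\oplus\cO(-4)$ and $\cO(-2)^2$, then it has a subbundle $\cO(-2)\oplus\cO(-3)$. This settles the case left open at the end of \cite[\S2]{Zhang}.
\end{example}

To avoid deformations later, we must also add sections to a reduction that already contains some prescribed sections of degree $l$.

\begin{lemma}\label{Augment}
Let $\phi:\cO(\ua)\to\cE$ be an $m$-reduction with all $a_i\le l$. If $\Sigma(\ua,l)<f_l(\Sigma(\ua,l-1))$, then $(\phi,s)$ is an $m$-reduction for a general section $s$ of degree $l$.
\end{lemma}
\begin{proof}
Write $\phi=(\phi',t_1,\dots,t_p)$, where $\phi'$ is the restriction to $\cO(\ua)_{\le l-1}$. By Proposition~\ref{Extend}, there is an $m$-reduction $(\phi',s_0,\dots,s_p)$ with the $s_i$ of degree $l$. Choose a general linear section $Y$. Let $\Delta\subseteq H^0(\cE(l))$ be the closed cone of sections whose image in $\coker\phi'$ vanishes somewhere on $Y$. It meets the span of $s_0,\dots,s_p$ only in $0$, so it has codimension at least $p+1$. Hence $\Delta+\langle t_1,\dots,t_p\rangle$ has positive codimension. For $s$ outside this set, $(\phi,s)$ is injective on the fibers over $Y$.
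\end{proof}

\section{Biliaison of sheaves}

A sheaf $\cF$ is a \emph{descendant} of $\cE$ if there is an exact sequence
\begin{equation}\label{Descendant}
0\to\cO(\ua)\to\cE\oplus\cO(\ub)\to\cF\to0.
\end{equation}
\emph{Biliaison} is the equivalence relation generated by this one. In \cite{Zhang} a biliaison class is ordered under the assumption $H^1_*(\cO_X)=0$. In order to study this assumption, we first define the order more generally. From now on we assume only that
\begin{equation}\label{Negative}
H^1(\cO(l))=0\quad\text{for all } l<0.
\end{equation}
This holds if $X$ is normal of dimension at least two in characteristic zero \cite{Mumford}.

\medskip

Call a bundle $\cA$ \emph{filtered} if it has a filtration with quotients $\cO(-a_i)$, and call the $a_i$ its \emph{entries}. By \eqref{Negative}, we can exchange adjacent quotients until the entries are non-decreasing. This gives a filtered subbundle $\cA_{\le l}$ with entries $\le l$, whose quotient $\cA_{>l}$ is filtered with entries $>l$. Every map to $\cA$ from a filtered bundle with entries $\le l$ lands in $\cA_{\le l}$. So $\Sigma(\cA,l)=\rank\cA_{\le l}$ is well defined, and it is additive in extensions.

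A \emph{roof} from $\cF$ to $\cG$ is a sheaf $\cH$ with filtered subsheaves $\cA,\cA'$ and isomorphisms $\cH/\cA\cong\cF$ and $\cH/\cA'\cong\cG$. Roofs compose by fiber product, and the functions $\Sigma(\cA,-)-\Sigma(\cA',-)$ add under composition. The sequence \eqref{Descendant} is a roof, and a surjection with filtered kernel is a composite of surjections with kernels $\cO(-a_i)$. Hence two sheaves are in the same biliaison class if and only if there is a roof between them.

\begin{lemma}
The function $\Sigma_\cF(\cG,l):=\Sigma(\cA,l)-\Sigma(\cA',l)$ does not depend on the roof.
\end{lemma}
\begin{proof}
It suffices to bound it below in terms of $\cF$ and $l$. Indeed, two roofs with different values give a roof from $\cF$ to itself with a negative value, and this can be composed with itself indefinitely. After twisting we may take $l=0$.

Let $\deg\cM$ be the coefficient of $t^{n-1}/(n-1)!$ in $\chi(\cM(t))-\rank\cM\cdot\chi(\cO(t))$. It is additive, and nonnegative on torsion sheaves. The degrees of the subsheaves of $\cF$ have an upper bound $c$, since $\cF$ modulo torsion embeds in a sum of line bundles.

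Let $\cM$ be the image of $\cA'_{\le0}$ in $\cH/\cA_{\le0}$, and let $\cM'=\cM\cap\cA_{>0}$. Then $\cM/\cM'\subseteq\cF$. The filtrations of $\cA'_{\le0}$ and $\cA_{>0}$ give $\deg\cM\ge0$ and $\deg\cM'\le-\rank\cM'$. Thus $\rank\cM'\le c$, and
\[
\Sigma(\cA',0)-\Sigma(\cA,0)\le\rank\cM\le c+\rank\cF.\qedhere
\]
\end{proof}

\begin{definition}
For $\cF,\cG$ in one biliaison class, write $\cG\preceq\cF$ if $\Sigma_\cF(\cG,l)\le0$ for all $l$. An $(S_m^+)$ sheaf $\cG$ is \emph{minimal} if $\cG\preceq\cF$ for every $(S_m^+)$ sheaf $\cF$ in its class.
\end{definition}

Following \cite{Zhang}, a sheaf $\cE$ is \emph{primitive} if $\Ext^1(\cE,\cO(l))=0$ for all $l$, and $X$ is \emph{primitive} if $H^1_*(\cO_X)=0$. In the rest of this section $X$ is primitive, so filtered bundles split. The next lemma is essentially \cite[Lemma 1.5, Proposition 1.11]{Hartshorne}.

\begin{lemma}\label{Primitive}
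Every $(S_m^+)$ sheaf $\cF$ is the cokernel of an $m$-reduction of a primitive $(S_m^+)$ sheaf. Every sheaf in the class of a primitive sheaf $\cE$ is a descendant of $\cE$.
\end{lemma}
\begin{proof}
Let $\cK$ be the kernel of a surjection $\cO(\uc)\to\cF$. The module $\bigoplus_l\Ext^1(\cF,\cO(l))$ is a quotient of $H^0_*(\cK^\vee)$, which is finitely generated because $\cK^\vee$ is torsion-free. A set of homogeneous generators defines an extension of $\cF$ by some $\cO(\ua)$, and its middle term is primitive. For the second claim, note that in a roof from $\cE$ the surjection $\cH\to\cE$ splits.
\end{proof}

For a descendant $\cF$ as in \eqref{Descendant}, we have $\Sigma_\cE(\cF,l)=\Sigma(\ub,l)-\Sigma(\ua,l)$. So $\preceq$ is the preorder of \cite{Zhang}. Moreover,
\[
h^0(\cF(l))=h^0(\cE(l))+\sum_j\bigl(\Sigma_\cE(\cF,j)-\Sigma_\cE(\cF,j-1)\bigr)\,h^0(\cO(l-j)).
\]
Thus $\Sigma_\cE(\cF,-)$ and the Hilbert function of $\cF$ determine each other.

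\begin{maintheorem}[Classification theorem]\label{Classification}
Let $X$ be primitive and let $\cE$ be a primitive $(S_m^+)$ sheaf. A function $\sigma:\ZZ\to\ZZ$ equals $\Sigma_\cE(\cF,-)$ for some $(S_m^+)$ sheaf $\cF$ in the class of $\cE$ if and only if it is zero for $l\ll0$, constant for $l\gg0$, and satisfies
\[
-\sigma(l)\le f_l^{\cE}\bigl(-\sigma(l-1)\bigr)\quad\text{for all } l\in\ZZ.
\]
These functions form a distributive lattice with least element $-q_\cE$. In particular minimal sheaves exist, and the cokernel of an $m$-reduction $\cO(\ua)\to\cE$ is minimal if and only if $\Sigma(\ua,-)=q_\cE$.
\end{maintheorem}
\begin{proof}
The first two conditions say that $\sigma=\Sigma(\ub,-)-\Sigma(\ua,-)$ for some $\ua,\ub$. For any such $\ua,\ub$, Theorem~\ref{Lattice} and Lemma~\ref{Properties}(3) show that the inequalities hold if and only if $\ua$ is the shape of an $m$-reduction of $\cE\oplus\cO(\ub)$. Together with Lemma~\ref{Primitive}, this proves the characterization. The rest follows from the monotonicity of $f_l$, as in Theorem~\ref{Lattice}.
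\end{proof}

\begin{example}
For $\cE=0$, the inequalities read $\sigma(l)\ge\min(\sigma(l-1),m)$ by Lemma~\ref{Properties}(2). For $X=\PP^n$ and $m=n$, this is the classification of Hilbert functions in \cite{ZhangBundles}.
\end{example}

\section{Minimal sheaves}

An \emph{elementary $(S_j^+)$-biliaison of height $a-b$} from $\cF$ to $\cG$ is a pair of exact sequences
\[
0\to\cO(-a)\to\cF\to\cT\to0,\qquad 0\to\cO(-b)\to\cG\to\cT\to0
\]
in which $\cT$ satisfies $(S_j^+)$. For $j=0$ there is no condition on $\cT$. If the height is negative, then $\Sigma_\cF(\cG,l)$ is $-1$ for $a\le l<b$ and $0$ otherwise.

\begin{maintheorem}[Structure theorem]\label{Structure}
Let $X$ be primitive and let $\cF$ be an $(S_m^+)$ sheaf. There are $(S_m^+)$ sheaves $\cF=\cF_0,\cF_1,\dots,\cF_r$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item For $i<r$, there is an elementary $(S_{m-1}^+)$-biliaison of height $-1$ from $\cF_i$ to $\cF_{i+1}$.
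\item There is an $m$-reduction $\cO(\uc)\to\cF_r$ whose cokernel is minimal. If $\cF$ has the least rank among the $(S_m^+)$ sheaves in its class, then $\cF_r$ itself is minimal.
\end{enumerate}
Moreover, any two $(S_m^+)$ sheaves in the class with the same Hilbert function, in particular any two minimal ones, are joined through $(S_m^+)$ sheaves by elementary $(S_0^+)$-biliaisons of height zero.
\end{maintheorem}

The index $m-1$ in (1) is that of the weak structure theorem of \cite{Zhang}, and it cannot be raised. For $m=2$, the tangent bundle of $\PP^2$ lies in the class of the zero sheaf, but it has no nowhere vanishing section of any degree.

We need two lemmas. The first is a version of an argument in \cite[\S2]{Zhang}.

\begin{lemma}\label{Curve}
Let $0\to\cO(\uc)\to\cQ\to\cF\to0$ be exact with all $c_i>l$, and let $s$ be a section of $\cQ$ of degree $l$. Let $W\subseteq X$ be a subvariety of positive dimension that meets the non-locally-free locus of $\cF$ in codimension at least two in $W$. If $s$ is nonzero in the fiber at the generic point of $W$, then so is its image in $\cF$.
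\end{lemma}
\begin{proof}
Cutting $W$ by general hyperplanes, we find a complete integral curve $C\subseteq W$ along which $\cF$ is locally free and on which $s$ is not identically zero. The sequence remains exact on $C$, and $\cO(\uc)|_C$ has no sections of degree $l$. So the image of $s$ in $\cF|_C$ is nonzero.
\end{proof}

\begin{lemma}\label{Swap}
On any $X$, let $(\phi,s)$ and $(\phi,t)$ be $m$-reductions of the same sheaf, where $s$ and $t$ are sections of degrees $a$ and $b$. Then either their cokernels coincide, or there is an elementary $(S_0^+)$-biliaison of height $b-a$ from the first cokernel to the second.
\end{lemma}
\begin{proof}
Put $\cQ=\coker\phi$. If $t$ is zero in $\cQ/s$, then $t=gs$ in $\cQ$ for a form $g$ with no zeros in codimension one. So $g$ is a nonzero constant and $\cQ/s=\cQ/t$. Otherwise $(s,t):\cO(-a)\oplus\cO(-b)\to\cQ$ is injective, because $\cQ/s$ is torsion-free. We may then take $\cT=\cQ/(s,t)$.
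\end{proof}

\begin{proof}[Proof of Theorem~\ref{Structure}]
By Lemma~\ref{Primitive}, $\cF$ is the cokernel of an $m$-reduction $\phi:\cO(\ua)\to\cE$ with $\cE$ primitive. By Theorem~\ref{Classification}, $\theta=q_\cE-\Sigma(\ua,-)$ is the $\Sigma$ function of $\cF$ relative to a minimal sheaf, and $\theta\ge0$. If $\theta=0$, then $\cF$ is minimal. Otherwise let $l$ be the least integer with $\theta(l)>0$. Then
\[
\Sigma(\ua,l)<q_\cE(l)=f_l\bigl(\Sigma(\ua,l-1)\bigr).
\]

\textbf{Step 1:} Suppose that no entry of $\ua$ exceeds $l$. Applying Lemma~\ref{Augment} repeatedly in degrees $l,l+1,\dots$, we extend $\phi$ to an $m$-reduction $\cO(\ua)\oplus\cO(\uc)\to\cE$ with $\Sigma$ function $q_\cE$. The induced map $\cO(\uc)\to\cF$ is an $m$-reduction with minimal cokernel.

\textbf{Step 2:} Suppose that some entry of $\ua$ exceeds $l$. Let $\phi'$ be the restriction of $\phi$ to $\cO(\ua)_{\le l}$. By Lemma~\ref{Augment}, there is a section $s$ of degree $l$ such that $(\phi',s)$ is an $m$-reduction. Apply Lemma~\ref{Curve} to
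\[
0\to\cO(\ua)_{>l}\to\coker\phi'\to\cF\to0.
\]
It shows that the image $\bar s$ of $s$ in $\cF$ is nonzero at all points of codimension $\le m-1$. Hence $\cT=\cF/\bar s$ satisfies $(S_{m-1}^+)$, and $\bar s$ vanishes at only finitely many points $z$ of codimension $m$.

At each such $z$, the map $(\phi,s)$ has a one-dimensional kernel on the fiber. This kernel has nonzero projection to $\cO(\ua)_{>l}|_z$, since $(\phi',s)$ is injective at $z$. The bundle $\cO(\ua)_{>l}^\vee(-l-1)$ is globally generated and $k$ is infinite. So some map $\pi:\cO(\ua)\to\cO(\ua)_{>l}\to\cO(-l-1)$ is nonzero on all these projections. Then
\[
\begin{pmatrix}\phi&s\\ \pi&0\end{pmatrix}:\cO(\ua)\oplus\cO(-l)\longrightarrow\cE\oplus\cO(-l-1)
\]
is an $m$-reduction. Its cokernel $\cF_1$ fits in the second of the exact sequences
\[
0\to\cO(-l)\to\cF\to\cT\to0,\qquad0\to\cO(-l-1)\to\cF_1\to\cT\to0.
\]
This is an elementary $(S_{m-1}^+)$-biliaison of height $-1$.

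\textbf{Step 3:} The sheaf $\cE\oplus\cO(-l-1)$ is again primitive, so we can repeat the argument with $\cF_1$. Step 2 lowers $\theta(l)$ by one for some $l<\max\ua$, and it changes neither the other values of $\theta$ nor $\max\ua$. It therefore occurs at most $\sum_{j<\max\ua}\theta(j)$ times. Afterwards either $\theta=0$ or Step 1 applies. Elementary biliaisons preserve the rank, so $\uc$ is empty if $\cF$ has the least rank. This proves (1) and (2).

\textbf{Step 4:} Let two $(S_m^+)$ sheaves in the class have the same Hilbert function. Present them as in \eqref{Descendant} with the same $\cE$, using sequences $\ua,\ub$ and $\ua',\ub'$. After adding identity maps, they are cokernels of $m$-reductions $(s_1,\dots,s_u)$ and $(t_1,\dots,t_u)$ of $\cE\oplus\cO(\ub)\oplus\cO(\ub')$ with $\deg s_i=\deg t_i$. By openness, for general sections $w_i$ of these degrees, all the tuples
\begin{equation}\label{Chain}
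(w_1,\dots,w_i,s_{i+1},\dots,s_u),\qquad(w_1,\dots,w_i,t_{i+1},\dots,t_u)\qquad(0\le i\le u)
\end{equation}
are $m$-reductions. Now apply Lemma~\ref{Swap} to consecutive tuples.
\end{proof}

Both moves in Theorem~\ref{Structure} strictly lower the $\Sigma$ function, so we get an intrinsic criterion.

\begin{corollary}
On a primitive variety, an $(S_m^+)$ sheaf is minimal if and only if none of its sections is an $m$-reduction and it has no elementary $(S_{m-1}^+)$-biliaison of negative height to an $(S_m^+)$ sheaf.
\end{corollary}

\section{Varieties that are not primitive}

We now show that the hypothesis of the last two theorems is forced.

\begin{maintheorem}[Converse theorem]\label{Converse}
Let $X$ be Cohen--Macaulay of dimension $n\ge3$ and satisfy \eqref{Negative}. For each $1\le m\le n$, the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $H^1_*(\cO_X)=0$.
\item Every biliaison class that contains an $(S_m^+)$ sheaf contains a minimal one.
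\item For any $(S_m^+)$ sheaves $\cF,\cG$ in the same class, there is an $(S_m^+)$ sheaf $\cK$ with $\cK\preceq\cF$ and $\cK\preceq\cG$.
\end{enumerate}
\end{maintheorem}

The implication (1)$\Rightarrow$(2) is in Theorem~\ref{Classification}, and (2)$\Rightarrow$(3) is clear. For the rest of this section suppose that $X$ is not primitive. Let $d\ge0$ be the largest integer with $H^1(\cO(d))\ne0$, and fix a non-split extension
\[
0\to\cO\to\cB\to\cO(-d)\to0.
\]
Since $H^1(\cO(d+1))=0$, the bundle $\cB^\vee(1)$ is globally generated.

Call a filtered bundle $\cL$ \emph{thin} if its entries are nonnegative and at most one of them is $\le d$. Every map from $\cB$ to a thin bundle $\cL$ kills $\cO\subset\cB$. Indeed, it lands in $\cL_{\le d}$, which is zero or $\cO(-j)$ with $j\ge0$. If $j>0$ there is no nonzero map $\cO\to\cO(-j)$, and if $j=0$ a map that is nonzero on $\cO$ would split $\cB$.

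\begin{lemma}\label{Obstruction}
Let $\cT$ be a sheaf and $z$ a point of codimension $\le m$. Assume that
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $\cT$ has no nonzero sections of degree $\le d$;
\item no extension of $\cT$ by a thin bundle is locally free at $z$.
\end{enumerate}
Then no $(S_m^+)$ sheaf $\cK$ in the class of $\cT$ satisfies both $\Sigma_\cT(\cK,l)\le0$ for $l<0$ and $\Sigma_\cT(\cK,l)\le1$ for $0\le l\le d$.
\end{lemma}
\begin{proof}
Suppose that $\cK$ does. Put $\theta=\Sigma_\cT(\cK,-)$ and take a roof with $\cH/\cA=\cT$ and $\cH/\cA'=\cK$. By (i), $\cA'_{\le d}$ maps to zero in $\cT$, so $\cA'_{\le l}\subseteq\cA_{\le l}$ for $l\le d$. Hence $\theta(l)=0$ for $l<0$, and $\theta(l)\in\{0,1\}$ for $0\le l\le d$.

The sheaf $\cH'=\cH/\cA'_{\le d}$ is an extension of $\cK$ by $\cA'_{>d}$, so it satisfies $(S_m^+)$. It contains $\cM=\cA_{\le d}/\cA'_{\le d}$, which is therefore torsion-free of rank $\theta(d)$. If $\theta(d)=0$, then $\cH'$ is an extension of $\cT$ by $\cA_{>d}$, contradicting (ii).

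If $\theta(d)=1$, exterior multiplication gives a map
\[
\cM\to\det\cA_{\le d}\otimes(\det\cA'_{\le d})^{-1}=\cO(-j),\qquad j=d-\sum_{l<d}\theta(l)\ge0.
\]
As $\cH'$ is locally free at $z$, the map $\cA'_{\le d}\to\cH$ is injective on the fiber at $z$, and hence so is $\cA'_{\le d}\to\cA_{\le d}$. Thus $\cM\to\cO(-j)$ is an isomorphism at $z$, and the pushout of $\cH'$ along it is locally free at $z$. This pushout is an extension of $\cT$ by a bundle $\cL$, where $\cL$ is an extension of $\cA_{>d}$ by $\cO(-j)$. Since $\cL$ is thin, this again contradicts (ii).
\end{proof}

\begin{proposition}\label{Construction}
Let $X$ be as in Theorem~\ref{Converse} and not primitive. There are $\cT$ and $z$ satisfying (i) and (ii) above, together with exact sequences
\[
0\to\cB^{n+1}\to\cF\to\cT\to0,\qquad0\to\cO(1)\to\cG\to\cT\to0.
\]
Here $\cF$ is a vector bundle whose determinant is a power of $\cO(1)$, and $\cG$ is an $(S_m^+)$ quotient of $\cF\oplus\cO(1)$ by $\cB^{n+1}$.
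\end{proposition}
\begin{proof}
\textbf{Step 1:} Put $\cP=\cB^{n+1}\supset\cP_0=\cO^{n+1}$. Let $Z$ be a complete intersection of $m$ hyperplanes in $X$, and let $z$ be a generic point of $Z$. For $N\gg0$, choose $n+1$ forms of degree $N$ with no common zero. They define a surjection
\[
\cP^\vee\to\cP_0^\vee\to\cO_Z(N),
\]
whose kernel we call $\cJ$. Choose a surjection $\cO(-M)^\rho\to\cJ$ with $M\ge1$. Dualizing, we get a map $\iota:\cP\to\cF'=\cO(M)^\rho$. It is injective on fibers off $Z$, and it has a one-dimensional kernel on each fiber over $Z$. Put $\cT'=\coker\iota$.

The torsion subsheaf of $\cT'$ has no nonzero sections of degree $\le d$. Indeed, if $m\ge2$, then $\cT'$ satisfies $(S_1^+)$ and is torsion-free. If $m=1$, then $\cJ$ is locally free and $\cJ^\vee$ is a subbundle of $\cF'$. The torsion subsheaf is then $\cJ^\vee/\cP\cong\cO_Z(1-N)$, and the claim holds since $N\gg0$.

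\textbf{Step 2:} Every extension of $\cT'$ by a thin bundle $\cL$ splits locally. To see this, note that $\Ext^1(\cF',\cL)=0$ by \eqref{Negative}. So the extension is the pushout of $0\to\cP\to\cF'\to\cT'\to0$ along a map $\pi:\cP\to\cL$. This map kills $\cP_0$, so it is a section of $\cJ\otimes\cL\subseteq\cP^\vee\otimes\cL$. It therefore lifts locally to $\cF'^\vee\otimes\cL$, that is, it factors locally through $\iota$.

\textbf{Step 3:} We now remove the sections of low degree. For $M'\gg0$, choose a map $\cT'\to\cR=\cO(M')^{\rho'}$ whose kernel is the torsion subsheaf. Since $X$ is Cohen--Macaulay of dimension at least three, we may assume that $H^2(\cO(-j))=0$ for all $j\ge M'$. Choose a surjection $\cW=\cO(-d-1)^{\rho''}\to\cR$, and set
\[
\cT=\ker(\cT'\oplus\cW\to\cR),\qquad\cF=\ker(\cF'\oplus\cW\to\cR).
\]
Then $\cF$ is a bundle whose determinant is a power of $\cO(1)$, and $0\to\cP\to\cF\to\cT\to0$ is exact. The map $\cP\to\cF$ has the same kernels on fibers as $\iota$. In particular, $\cT$ is not locally free at $z$.

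A section of $\cT$ of degree $\le d$ has zero component in $\cW$, so it is a torsion section of $\cT'$. This proves (i). For a thin bundle $\cL$ we have $\Ext^2(\cR,\cL)=0$, so
\[
\Ext^1(\cT',\cL)\oplus\Ext^1(\cW,\cL)\to\Ext^1(\cT,\cL)
\]
is surjective. By Step 2 and the local freeness of $\cW$, every extension of $\cT$ by $\cL$ splits locally. Its stalk at $z$ thus has the non-free summand $\cT_z$. This proves (ii).

\textbf{Step 4:} Since $\cP^\vee(1)$ is globally generated, some map $\cP\to\cO(1)$ is nonzero on the kernel of $\iota$ at every generic point of $Z$. Then $\cP\to\cF\oplus\cO(1)$ is injective on fibers in codimension $\le m$. Its cokernel $\cG$ satisfies $(S_m^+)$ and is an extension of $\cT$ by $\cO(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Converse}]
If $X$ is not primitive, take $\cT,\cF,\cG$ as in Proposition~\ref{Construction}. We have $\Sigma_\cT(\cF,l)=0$ for $l<0$, and $\Sigma_\cT(\cG,l)\le1$ for all $l$. By Lemma~\ref{Obstruction}, no $(S_m^+)$ sheaf lies below both $\cF$ and $\cG$.
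\end{proof}

\begin{example}\label{Surfaces}
Let $X$ be a smooth surface over an algebraically closed field that satisfies \eqref{Negative} and is not primitive. Suppose that $h^0(\omega_X^{-1}(d))\le1$, and let $m=2$. This covers all abelian surfaces, and all irregular non-ruled surfaces with $\cO(1)$ sufficiently ample. We claim that (3) of Theorem~\ref{Converse} fails on $X$.

For a general closed point $z$, the sheaf $\cT=\cI_z\otimes\omega_X^{-1}$ satisfies (i). For a bundle $\cL$, consider the exact sequence
\[
\Ext^1(\cT,\cL)\to\Ext^2(k(z),\cL)\to\Ext^2(\omega_X^{-1},\cL).
\]
An extension is locally free if and only if its image under the first map is nonzero. The second map is Serre dual to the evaluation $H^0(\cL^\vee)\to\cL^\vee|_z$. So $\cT$ has a locally free extension by $\cL$ if and only if $\cL^\vee$ is not generated by global sections at $z$. This is the case for $\cL=\cB$ and for $\cL=\cO(1)$. On the other hand, the dual of a thin bundle is globally generated, because $H^1(\cO(l))=0$ for $l>d$. Thus (ii) holds, and the proof above applies.
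\end{example}

\section{Applications}

We first apply Theorem~\ref{Structure} to sheaves of small rank and to vector bundles.

\begin{corollary}\label{Bundles}
Let $X$ be primitive and let $\cF$ be an $(S_m^+)$ sheaf. Suppose that $\rank\cF<m$, or that $m<n$ and $\cF$ is locally free in codimension $m+1$. Then $\cF$ is minimal if and only if each of its sections, of any degree, vanishes at some point of codimension $\le m$.
\end{corollary}
\begin{proof}
A section with no such zero is an $m$-reduction, and then $\cF$ is not minimal. Conversely, let $\cF$ be non-minimal. In the proof of Theorem~\ref{Structure}, Step 1 gives a section that is an $m$-reduction, while Step 2 gives a section $\bar s$ with no zeros in codimension $\le m-1$. We claim that $\bar s$ has no zeros in codimension $m$ either. If $\rank\cF<m$, this is Krull's theorem. In the other case, Lemma~\ref{Curve} applies to subvarieties of codimension $m$.
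\end{proof}

For example, a vector bundle of rank $r<n$ with no subbundle of the form $\cO(l)$ is a minimal $(S_m^+)$ sheaf for every $m\ge r$. In particular, every indecomposable rank two bundle on $\PP^n$ with $n\ge3$ is a minimal reflexive sheaf. This was proved for $n=3$ in \cite{Buraggina}, and for the Horrocks--Mumford bundle in \cite{Zhang}.

\medskip

We end with subschemes of pure codimension two without embedded points. An \emph{elementary biliaison of height $c$} from $V$ to $V'$ consists of a divisor $D\in|\cO(a)|$ containing both and an isomorphism $\cI_{V'/D}\cong\cI_{V/D}(-c)$. These generate an equivalence relation. We say that $X$ has the \emph{Lazarsfeld--Rao property} if each class has a member from which all the others are obtained by successive elementary biliaisons of nonnegative height. Hartshorne \cite[Theorem 2.4]{Hartshorne} proved this property for primitive $(S_3)$ varieties of dimension at least two over an algebraically closed field.

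\begin{corollary}\label{Subschemes}
Let $k$ be algebraically closed, and let $X$ be Cohen--Macaulay of dimension at least three and satisfy \eqref{Negative}. Then $X$ has the Lazarsfeld--Rao property if and only if $H^1_*(\cO_X)=0$.
\end{corollary}
\begin{proof}
By Hartshorne's theorem, we need only consider the case where $X$ is not primitive. Take $\cT,\cF,\cG$ as in Proposition~\ref{Construction} with $m=1$. Every $(S_1^+)$ sheaf $\cK$ in the class of $\cT$ has a nonzero section of degree $\le d$. Otherwise a roof from $\cT$ to $\cK$ would have $\cA_{\le d}\subseteq\cA'$, so $\Sigma_\cT(\cK,l)\le0$ for $l\le d$, contrary to Lemma~\ref{Obstruction}. In particular, the class contains neither $0$ nor any $\cO(h)$.

Dividing $\cF\oplus\cO(1)$ by the successive terms of a filtration of $\cB^{n+1}$, we get a chain of $(S_1^+)$ sheaves $\cF,\ \cF\oplus\cO(1),\dots,\cG$ in which neighbors differ by a $1$-reduction of rank one. For a sheaf $\cH$ in this chain, call a rank one cokernel of a $1$-reduction of $\cH$ a \emph{Bourbaki quotient}. Such quotients exist, since $i$ general sections of a globally generated sheaf of rank $i+1$ are dependent only in codimension $\ge2$ on its locally free locus. By the Hilbert--Burch theorem, each has the form $\cI_V(h)$ with $V$ Cohen--Macaulay of codimension two.

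We claim that all these subschemes $V$ lie in one class. Using general sections of large degree, we see that neighbors in the chain have a common Bourbaki quotient. Two Bourbaki quotients of the same $\cH$ are joined by the tuples \eqref{Chain}, where the $w_i$ are now general sections of large degree. By Lemma~\ref{Swap}, consecutive quotients coincide or are related by an isomorphism $\cI_{V/D}(h)\cong\cI_{V'/D'}(h')$. Comparing annihilators gives $D=D'$, so this is an elementary biliaison of subschemes. The claim follows.

Suppose that all members of this class are obtained from $V_0$ by elementary biliaisons of nonnegative height. An elementary biliaison of height $c\ge0$ from $V$ to $V'$ gives $\cI_V\preceq\cI_{V'}(c)$. Passing through Bourbaki quotients of $\cF$ and $\cG$, we find $\cI_{V_0}(e)\preceq\cF$ and $\cI_{V_0}(e')\preceq\cG$ for some integers $e,e'$. By the proof of Theorem~\ref{Converse}, $e\ne e'$. The class of $\cT$ is therefore stable under twisting by $e-e'$, so it contains $\cI_{V_0}(h)$ for arbitrarily negative $h$. For $h\ll0$ this sheaf has no nonzero sections of degree $\le d$, a contradiction.
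\end{proof}

Step 3 of Proposition~\ref{Construction} uses the vanishing of $H^2(\cO(-j))$ for $j\gg0$, which fails on surfaces. The following is therefore left open.

\begin{question}
Is there a smooth surface with $H^1_*(\cO_X)\ne0$ on which every biliaison class of vector bundles has a minimal member?
\end{question}

\end{document}
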